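\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{brule}[theorem]{Branching Rule}
\newtheorem{rrule}[theorem]{Reduction Rule}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\CE}{\textnormal{\textsc{Cluster Editing}}}
\newcommand{\FD}{\textnormal{\textsc{CEwFD}}}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\pairs}{pairs}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wpr}{wp}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}}

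\title{Cluster Editing with Few Deletions Above the Optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Cluster Editing with Few Deletions} asks whether a graph $G$ becomes a disjoint union of cliques after at most $k$ edge edits, of which at most $\ell$ are deletions. Froese, Kellerhals, Sommer, Sorge, and Such\'y proved it W[1]-hard for $\ell$. They solved it in $4^{\ell+\mu}n^{O(1)}$ time, where $\mu$ is the excess of $k$ over a packing of induced three-vertex paths, and asked which other lower bounds can replace the packing.

We show that every lower bound can, including the optimum itself. Let $\delta\le\mu$ be the excess of $k$ over the unconstrained optimum $\opt(G)$. We solve the problem in $2^{O(\ell)}(1+\delta/\ell)^{\ell/2}n^{O(1)}$ time, and in $4^\ell2^{k-b}n^{O(1)}$ time if any number $b\le\opt(G)$ is given. Hence it is fixed-parameter tractable for $\ell$ alone when $\delta\le n^{o(1)}$, whereas it stays W[1]-hard when $\delta\le n^\eps$. For unrestricted $\delta$ we give an approximation scheme with parameter $\ell$. The recently announced subexponential algorithms for 3-SAT yield running time $2^{o(\ell+\delta)}n^{O(1)}$, with a bound that is new even for ordinary \CE. Finally, there is a kernel with $O((\ell+\delta)^2)$ vertices on connected graphs, but no polynomial kernel in general unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
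\end{abstract}

\section{Introduction}

\CE{} is the problem of making a graph a disjoint union of cliques with at most $k$ edge additions and deletions. For the parameter $k$ it has a $1.62^kn^{O(1)}$-time algorithm~\cite{Bocker} and a kernel with $2k$ vertices~\cite{CaoChen}. Subexponential algorithms for 3-SAT were announced in October 2026~\cite{Claude,OpenAI}. From them, Firbas and Sorge~\cite{FS} and Kundu et al.~\cite{Kundu} derived $2^{o(k)}n^{O(1)}$-time algorithms for \CE. The better of their two exponents is $O(k(\log\log k)^{1/9}/(\log k)^{1/18})$~\cite{Kundu}.

Komusiewicz and Niedermeier~\cite{KN} asked whether the number $\ell$ of deletions can replace $k$ as the parameter. Froese et al.~\cite{Source} studied this question through \textsc{Cluster Editing with Few Deletions} (\FD), in which both budgets are prescribed. They proved that \FD{} is W[1]-hard for $\ell$. They regained tractability by adding a second parameter, the excess $\mu$ of $k$ over the size of a given packing of modification-disjoint induced $P_3$s, which does not suffice by itself~\cite{LPS}. For $\ell+\mu$ they obtained running time $O(4^{\ell+\mu}(n+m+\mu))$ and a kernel with $O((\ell+\mu)^2)$ vertices. For the excess $\sigma$ over a packing of stars they obtained a slower FPT-algorithm and a kernel with $O((\ell+\sigma)^2(\ell^2+\sigma)^2)$ vertices. They asked which further lower bounds work, and named half-integral packings and the LP relaxation. We know of no later results on \FD.

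We answer this question for all lower bounds at once. Let $\opt(G)$ be the least number of edits when deletions are not restricted, and put
\[
 \delta:=\max\{0,\,k-\opt(G)\}.
\]
We show that \FD{} is fixed-parameter tractable for $\ell+\delta$. No above-guarantee parameter is smaller than $\delta$, and the difference can be large: for $t$ disjoint four-cycles, $k=2t$, and $\ell=0$, we have $\delta=0$ and $\mu,\sigma\ge t$. The reason for tractability is that a cluster of a nearly optimal solution cannot have a large sparse cut, since splitting it would save many edits.

This also gives a positive answer to a second reading of the question of Komusiewicz and Niedermeier. Suppose that $\ell$ bounds the deletions of some \emph{optimal} solution, which is the quantity measured in the experiments of~\cite{Source}. Given such an $\ell$, we find an optimal solution in $4^\ell n^{O(1)}$ time.

\paragraph{Organization and results.}
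Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:hard} shows that the hardness of~\cite{Source} persists for $\delta\le n^\eps$, and that $\ell+\delta$ presumably admits no polynomial kernel (Theorem~\ref{thm:nokernel}).

Section~\ref{sec:fpt} contains the main results. Theorem~\ref{thm:branch} gives running time $4^\ell2^{k-b}n^{O(1)}$ for any given lower bound $b$. This improves the exponential factor $4^{\ell+\mu}$ to $4^\ell2^\mu$, at the price of a larger polynomial factor, and it applies equally to stars and to the LP. Theorem~\ref{thm:main} needs no lower bound and gives running time $2^{O(\ell)}(1+\delta/\ell)^{\ell/2}n^{O(1)}$. It shows that W[1]-hardness requires a polynomially large excess (Corollary~\ref{cor:threshold}). Theorem~\ref{thm:sat} reduces \FD{} to 3-SAT. With the announced bound for 3-SAT, the exponent becomes $O(\kappa\log\log\kappa/(\log\kappa)^{1/8})$ for $\kappa=\ell+\delta$ (Corollary~\ref{cor:subexp}). This improves on~\cite{FS,Kundu} in both the parameter and the rate. Nothing else in the paper depends on the announced 3-SAT algorithms.

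Section~\ref{sec:approx} treats all instances, including the hard ones: in FPT time for $\ell$ and $\eps$ we respect the deletion budget and spend at most $\eps\delta$ extra edits (Theorem~\ref{thm:approx}). Section~\ref{sec:kernel} gives kernels with quadratically many vertices, in particular for $\ell+\sigma$ (Theorem~\ref{thm:kernel}). Section~\ref{sec:disc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ have $n$ vertices and $m$ edges. We write $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$, put $d(C):=e(C,V\setminus C)$, and write $\non(C)$ for the number of nonadjacent pairs in $C$.

A \emph{clustering} $\C$ is a partition of $V$ into \emph{clusters}. It \emph{joins} the vertex pairs inside clusters and \emph{separates} the others. Let $\pairs(\C)$ be the number of joined pairs and $\del(\C)$ the number of separated edges, which we call its \emph{deletions}. The number of edits that turn the clusters into isolated cliques is
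\begin{equation}\label{eq:cost}
 \cost(\C)=\pairs(\C)+2\del(\C)-m .
\end{equation}
Let $\opt(G)$ be the minimum cost of a clustering, and $\opt_\ell(G)$ the minimum cost of a clustering with at most $\ell$ deletions.
\begin{center}
\begin{tabular}{@{}ll@{}}
\multicolumn{2}{@{}l}{\textsc{Cluster Editing with Few Deletions} (\FD)}\\[2pt]
\textbf{Input:}& A graph $G$ and integers $k,\ell\ge0$.\\
\textbf{Question:}& Does $G$ have a clustering $\C$ with $\cost(\C)\le k$ and $\del(\C)\le\ell$?
\end{tabular}
\end{center}
Such a clustering is a \emph{solution}. The case $\ell=0$ is trivial, and we assume $1\le\ell\le n^2$ and $k\le n^2$.

Splitting a cluster into its connected components adds no deletion and no cost. We may therefore restrict attention to \emph{connected} clusterings, in which every cluster induces a connected graph. A clustering of a connected graph with $j$ deletions has at most $j+1$ clusters. Suppose that for each component of a graph and each $j\le\ell$ we have a clustering with at most $j$ deletions. A knapsack dynamic program then finds, in polynomial time, the cheapest union of these clusterings for every total deletion budget. We call this \emph{combining} them.

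\paragraph{Parameterized complexity.}
We follow the terminology of~\cite{Book}. As in~\cite{Source}, a parameter may be any computable function of the instance; our algorithms are not told $\delta$. All algorithms are deterministic. We use three known results.
\begin{itemize}
\item[(F1)] Let $L$ be NP-hard and $L'$ any language. Suppose a polynomial-time algorithm maps any list of strings of length at most $N$ to one string of length $N^{O(1)}$, which is in $L'$ if and only if some listed string is in $L$. Then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{FoSa}.
\item[(F2)] For vertices $t\ne z$ of a multigraph and an integer $c$, consider the sets $R$ with $t\in R$, $z\notin R$, and $d(R)\le c$. In $4^c$ times polynomial time, one can list at most $4^c$ of them such that every connected one is contained in a listed one. These are the sides of the important cuts~\cite{Marx}; see~\cite[Section~8.2]{Book}.
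\item[(F3)] Given a multigraph, a list of vertex pairs, and an integer $j$, one can find in FPT time for $j$ at most $j$ edges whose removal disconnects all listed pairs, if such edges exist~\cite{BDT,MR}.
\end{itemize}

\section{Hardness}\label{sec:hard}

We begin with the limits of the parameter $\ell+\delta$. The first follows from~\cite{Source} by padding.

\begin{observation}\label{obs:pad}
For every fixed $\eps>0$, \FD{} is $\mathrm W[1]$-hard for $\ell$ on instances with $\delta\le n^\eps$.
\end{observation}
\begin{proof}
\FD{} is W[1]-hard for $\ell$~\cite{Source}. Adding $k^{\lceil1/\eps\rceil}$ isolated vertices preserves the answer and gives $\delta\le k\le n^\eps$.
\end{proof}

The second limit distinguishes $\delta$ from $\mu$.

\begin{theorem}\label{thm:nokernel}
\FD{} has no polynomial kernel for $\ell+\delta$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{theorem}

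The proof rests on the hardness of deciding whether a single cluster is optimal. Give edges the sign $+1$ and nonedges the sign $-1$. Let $\val_G(A)$ be the sum of the signs of the pairs between $A$ and $V\setminus A$. Then
\begin{equation}\label{eq:val}
 \cost(\C)=\non(V)+\tfrac12\textstyle\sum_{C\in\C}\val_G(C).
\end{equation}
Thus $\opt(G)<\non(V)$ if and only if $\val_G(A)<0$ for some $A$. \CE{} with at most two clusters is NP-hard~\cite{SST,GG}. By~\eqref{eq:val}, it is therefore NP-hard to decide, for a graph $J$ and an integer $\theta\ge1$, whether $\min_A\val_J(A)\le-\theta$. We move this threshold to zero, in the spirit of the hardness proof for sparsest cuts~\cite{MS}.

\begin{construction}\label{con:one}
Let $J$ have $N$ vertices and put $B:=4N^2(2\theta-1)$. Obtain $J'$ from $J$ by replacing every vertex by a clique on $4N$ vertices and every edge by a complete bipartite graph. Obtain $G$ by adding two cliques $Y_1,Y_2$ of size $B$, both completely adjacent to $J'$. Connect $Y_1$ and $Y_2$ by any regular bipartite graph of degree $B/2-2N^2+1$.
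\end{construction}

\begin{lemma}\label{lem:single}
It is NP-hard to decide whether $\opt(G)<\non(V)$, even for connected graphs.
\end{lemma}
\begin{proof}
Let $G$ be given by Construction~\ref{con:one}. The sign matrix $M$ between $Y_1$ and $Y_2$ has all row and column sums equal to $\rho:=2-4N^2$, and its operator norm is at most $B$.

We first show that some minimizer of $\val_G$ splits neither $Y_1$ nor $Y_2$. For a set $A$, put $\alpha_i:=|A\cap Y_i|/B$ and $z_i:=\mathbf 1_{A\cap Y_i}-\alpha_i\mathbf 1\in\mathbb R^{Y_i}$. The pairs inside $Y_1\cup Y_2$ contribute
\[
 B\|z_1\|^2+B\|z_2\|^2-2z_1^{\top}Mz_2+B\rho(\alpha_1+\alpha_2-2\alpha_1\alpha_2)
\]
to $\val_G(A)$. The sum of the first three terms is nonnegative, and it vanishes if $\alpha_1,\alpha_2\in\{0,1\}$. For fixed $A\cap V(J')$, the rest of $\val_G(A)$ is affine in each $\alpha_i$. So the minimum is attained with $\alpha_1,\alpha_2\in\{0,1\}$. Likewise, the pairs inside the cliques of $J'$ contribute nonnegatively to $\val_{J'}$, and the rest is affine in the fraction taken from each clique. Hence $\min\val_{J'}=16N^2\min\val_J$.

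If $Y_1$ and $Y_2$ are on the same side, say outside $A$, then $\val_G(A)\ge|A|(2B-4N^2)\ge0$. If they are on different sides, then $\val_G(A)=B\rho+4N^2B+\val_{J'}(A\cap V(J'))$, whose minimum is $16N^2(\theta-\frac12+\min\val_J)$. This is negative exactly if $\min\val_J\le-\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nokernel}]
Let $G_1,\dots,G_t$ be instances of the problem in Lemma~\ref{lem:single}, each with at most $N$ vertices. We may assume that they are not all complete. Let $G$ be their disjoint union, $k:=\sum_i\non(V(G_i))-1$, and $\ell:=N^2$. If some $G_i$ is a yes-instance, then clustering it optimally and making every other $G_j$ one cluster gives a solution. Otherwise $\opt(G)=k+1$, so there is no solution and $\delta=0$.

Apply the supposed kernelization. If the output exceeds the size bound for parameter value $N^2$, then $\delta>0$, and we may replace the output by a fixed yes-instance. The result has size $N^{O(1)}$ in either case, so (F1) applies.
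\end{proof}

\section{FPT-algorithms wrt.\ Deletions $\ell$ Combined with the Excess $\delta$}\label{sec:fpt}

\subsection{Branching Above an Arbitrary Lower Bound}

\begin{theorem}\label{thm:branch}
Given an instance of \FD{} and an integer $b\le\min\{k,\opt(G)\}$, one can find a solution, or decide that there is none, in $4^\ell\,2^{k-b}\,n^{O(1)}$ time.
\end{theorem}

Define the \emph{excess} of a set $C$ as $\exc(C):=\non(C)-\opt(G[C])\ge0$. Replacing every cluster of $\C$ by an optimal clustering of that cluster shows
\begin{equation}\label{eq:exc}
 \textstyle\sum_{C\in\C}\exc(C)\le\cost(\C)-\opt(G).
\end{equation}
We grow one cluster at a time by branching on its neighbors, as in~\cite{FV}, and take the neighbors in maximum adjacency order~\cite{NI}. If the next vertex is adjacent to at least half of the current set, then excluding it costs many deletions. Otherwise, every later inclusion certifies excess.

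Let $G$ be connected with $n\ge2$. A \emph{state} is a pair $(S,X)$ of disjoint sets of included and excluded vertices. Its \emph{candidates} are the vertices outside $S\cup X$ with a neighbor in $S$. A state without candidates is a \emph{leaf}, and we identify it with its set $S$.

\begin{brule}\label{br:grow}
In a state $(S,X)$, choose a candidate $u$ that maximizes $a:=e(\{u\},S)$. Branch into $(S\cup\{u\},X)$ and $(S,X\cup\{u\})$.
\end{brule}

The root is $(\{v\},\emptyset)$. If $G$ is a tree, let $v$ have degree one. Otherwise let $v,v',v''$ be consecutive on a cycle, and break ties in favor of $v'$ at the root and of $v''$ at $(\{v,v'\},\emptyset)$. Every connected set containing $v$ occurs as exactly one leaf.

A non-leaf state is \emph{sparse} if $|S|>2a$, which implies $|S|\ge3$. A state is \emph{late} if it or one of its ancestors is sparse, and \emph{early} otherwise. We charge $a$ deletions for an exclusion. We charge $\max\{1,|S|-2a\}$ units of excess for an inclusion at a late state, and nothing for an inclusion at an early state. Let $\ch(C)$ be the excess charged on the path to the leaf $C$.

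\begin{lemma}\label{lem:charge}
The path to a leaf $C$ is charged at most $d(C)$ deletions, and $\ch(C)\le\exc(C)$.
\end{lemma}
\begin{proof}
The charged deletions are distinct edges leaving $C$. For a vertex $w$ included at a late state, let $S(w)$ be the set $S$ of the last sparse state up to and including that state. There $w$ was still undecided, so $e(\{w\},S(w))$ is at most the value $a$ of that sparse state. Hence $|S(w)|-2e(\{w\},S(w))$ is at least the charge for $w$.

The distinct sets $S(w)$ form a chain $S_1\subset\dots\subset S_r\subset C$. The partition of $C$ into $S_1,S_2\setminus S_1,\dots,C\setminus S_r$ separates exactly the pairs $\{w,x\}$ with $x\in S(w)$. Its cost in $G[C]$ is thus $\non(C)-\sum_w\bigl(|S(w)|-2e(\{w\},S(w))\bigr)\le\non(C)-\ch(C)$.
\end{proof}

\begin{lemma}\label{lem:kraft}
The leaves satisfy $\sum_{C\ne V}4^{-d(C)}2^{-\ch(C)}\le1$.
\end{lemma}
\begin{proof}
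Give a path charged $i$ deletions and $j$ units of excess the weight $4^{-i}2^{-j}$. For a state $\xi$, let $W(\xi)$ be the total weight of the paths from $\xi$ to leaves. Let $W'(\xi)$ be the same sum with the weight of the path consisting only of inclusions divided by $4$. At a leaf, $W=1$ and $W'=1/4$. Put $\pi_s:=\prod_{i\ge s}(1-4^{-\lceil i/2\rceil})^{-1}$. Then
\[
 \pi_s=\pi_{s+1}+4^{-\lceil s/2\rceil}\pi_s,\qquad
 \pi_s-1\ge\sum_{i\ge s}4^{-\lceil i/2\rceil}\ge\frac{2^{2-s}}3,\qquad
 \pi_1\le\Bigl(\frac34\cdot\frac{11}{12}\Bigr)^{-2}<\frac{17}8 .
\]
The following bounds hold by induction from the leaves, where $s=|S|$.
\begin{itemize}
\item[(a)] A late state has $W\le1$, since its two branches weigh at most $\frac14$ and $\frac12$.
\item[(b)] A late state with $s\ge4$ has $W'\le\frac13$. Indeed, $W'\le\frac14+\frac14\cdot\frac13$ if $a=1$, and $W'\le\frac1{16}+\frac12\cdot\frac13<\frac14$ if $a\ge2$.
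\item[(c)] A sparse state has $W'\le\frac14+2^{2-s}/3\le\pi_s-\frac34$, by the same two cases.
\item[(d)] An early or sparse state has $W\le\pi_s$ and $W'\le\pi_s-\frac34$. For sparse states use (a) and (c). An early non-leaf state has $a\ge\lceil s/2\rceil$ and its children are early or sparse, so both bounds follow from the recurrence for $\pi_s$.
\end{itemize}
Let $\xi_1$ be the exclusion child of the root. Let $\xi_2$ and $\xi_3$ be the exclusion and inclusion children of the other child of the root. These states are early or sparse, and $\xi_i$ has $s=i$. The leaf reached from $\xi_3$ by inclusions only is $V$. So by Lemma~\ref{lem:charge}, the leaves below $\xi_3$ contribute at most $W'(\xi_3)$ to the sum.

Suppose that $G$ is not a tree. The leaf reached from $\xi_1$ by inclusions only is charged one deletion, but it cuts the chosen cycle and so has $d(C)\ge2$. Hence the leaves below $\xi_1$ contribute at most $W'(\xi_1)/4$. The same argument applies to $\xi_2$ if its exclusion has $a=1$. If $a=2$, the leaves below $\xi_2$ contribute at most $\pi_2/16\le(\pi_2-\frac34)/4$. The total is at most
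\[
 \tfrac14(\pi_1-\tfrac34)+\tfrac14(\pi_2-\tfrac34)+\pi_3-\tfrac34=\pi_1-\tfrac98<1 .
\]

If $G$ is a tree, then $\xi_1$ is a leaf and always $a=1$. A state with $s=3$ is then a leaf or sparse, so it has $W\le1$ and $W'\le\frac5{12}$. Consequently a state with $s=2$ has $W\le\frac43$. The total is at most $\frac14+\frac14\cdot\frac43+\frac5{12}=1$, where the last two terms are absent if $n=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
We give a procedure with a connected graph $G$ and budgets $\ell,\Delta\ge0$ as input. For each $j\le\ell$ it returns a clustering with at most $j$ deletions. This clustering costs no more than any connected clustering with at most $j$ deletions and total excess at most $\Delta$. By~\eqref{eq:exc}, it suffices to run the procedure on all components with $\Delta=k-b$ and to combine the results.

The case $n=1$ is trivial. Otherwise explore the tree of Branching Rule~\ref{br:grow}, and discard every state whose accumulated charges exceed $\ell$ or $\Delta$. For each remaining leaf $C\ne V$ with $d(C)\le\ell$, recurse on the components of $G-C$ with budgets $\ell-d(C)$ and $\Delta-\ch(C)$. Combine the results and add the cluster $C$. For each $j$ return the best clustering found, also considering $\{V\}$.

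\step{Correctness}
Fix a connected clustering within the budgets, and let $C$ be its cluster containing $v$. By Lemma~\ref{lem:charge}, the leaf $C$ is reached and the other clusters respect the reduced budgets. The claim follows by induction on $n$.

\step{Running time}
The bound $W\le\pi_1$ at the root also holds, with the same proof, for the tree truncated at any depth. The path to an explored state has weight at least $4^{-\ell}2^{-\Delta}$, and the depth is at most $n$. Hence one call, without its recursive calls, takes time at most $q(n)4^\ell2^\Delta$ for an increasing polynomial $q$. The components of $G-C$ have at most $n-1$ vertices in total. By induction and Lemma~\ref{lem:kraft}, the total time is at most
\[
 q(n)4^\ell2^\Delta+\sum_{C\ne V}(n-1)\,q(n)\,4^{\ell-d(C)}2^{\Delta-\ch(C)}\le n\,q(n)\,4^\ell2^\Delta.\qedhere
\]
\end{proof}

Running the procedure with $\Delta=0$ gives the following.

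\begin{corollary}\label{cor:opt}
Given $G$ and $\ell$ such that some optimal clustering of $G$ has at most $\ell$ deletions, one can compute an optimal clustering in $4^\ell n^{O(1)}$ time.
\end{corollary}

Unless $\mathrm P=\mathrm{NP}$, the bound $\ell$ has to be supplied. An algorithm that needs only $G$ would stop in polynomial time whenever a single cluster is optimal. Running it with a clock would decide the problem of Lemma~\ref{lem:single}.

\subsection{A Reference Clustering}

Without a lower bound, we do not know how much excess the search above should allow. We therefore compute one clustering to which all solutions are close. It takes the role that the completed packing has in~\cite{Source}.

Fix $K:=300$. Call a graph \emph{cohesive} if every pseudometric $x$ on its vertices satisfies
\[
 \sum_{\text{pairs }uv}x_{uv}\le K\sum_{\text{edges }uv}x_{uv}.
\]
In particular, a partition of a cohesive graph that separates $i$ edges separates at most $Ki$ pairs, and cohesive graphs are connected.

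\begin{lemma}\label{lem:ref}
In polynomial time one can compute a clustering $\R$ of $G$ whose clusters induce cohesive graphs and such that every clustering $\C$ satisfies
\begin{equation}\label{eq:ref}
 \pairs(\R)+3\del(\R)\le\pairs(\C)+K\del(\C).
\end{equation}
\end{lemma}

It is essential that $\pairs(\C)$ has coefficient one, because our parameters do not bound the number of additions. We round a metric LP, as in~\cite{CGW}. The connection between unequal weights for the two kinds of edits and sparse cuts appears in~\cite{VGW}. We first need a version of the sweep argument of Leighton and Rao~\cite{LR} for dense graphs.

\begin{lemma}\label{lem:sweep}
Given a graph on $N\ge2$ vertices, one can in polynomial time either conclude that it is cohesive or partition its vertices into nonempty sets $A,B$ with $e(A,B)\le|A||B|/4$.
\end{lemma}
\begin{proof}
A vertex of degree at most $(N-1)/4$ gives such a partition, so assume there is none. By linear programming, minimize the total length of the edges over pseudometrics $x$ with $\sum_{uv}x_{uv}=\binom N2$. If the minimum is at least $\binom N2/K$, the graph is cohesive.

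Otherwise the edges at some vertex $u$ have total length less than $(N-1)/K$. At most $(N-1)/8$ of them are longer than $1/4$. Hence $f(v):=\max\{0,x_{uv}-\frac14\}$ vanishes on at least $N/8$ vertices. The triangle inequality gives $\sum_vx_{uv}\ge N/2$, so $\sum_vf(v)\ge N/4$. Therefore $|f(v)-f(w)|$ sums to at least $N^2/32$ over all pairs, and to less than $N^2/(2K)$ over the edges. These sums are the integrals over $t\ge0$ of $|A_t|(N-|A_t|)$ and $d(A_t)$, where $A_t:=\{v\mid f(v)>t\}$. As $16/K<1/4$, some $A_t$ gives the partition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ref}]
Let $x$ minimize $L(x):=\sum_{uv}(1-x_{uv})+K\sum_{uv\in E}x_{uv}$ over pseudometrics with values in $[0,1]$. Then $L(x)$ is at most the right side of~\eqref{eq:ref}. Let $a_{uv}\in\{0,1\}$ indicate adjacency. For any clustering $\R$, the difference $\pairs(\R)+3\del(\R)-L(x)$ is the sum of
\[
 g_{uv}:=(3-Kx_{uv})a_{uv}-(1-x_{uv})
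\]
over the separated pairs and of $x_{uv}-Ka_{uv}x_{uv}$ over the joined pairs. The second sum is nonpositive if all clusters are cohesive. So it suffices to start with $\{V\}$ and to keep splitting sets along cuts of nonpositive $g$-sum until all sets are cohesive.

Let $S$ be a current set with $|S|\ge2$. Put $r:=3/K=1/100$ and call a pair \emph{short} if $x_{uv}<r$. Other pairs have $g_{uv}\le-(1-x_{uv})\le0$. If the short pairs do not connect $S$, split off one of their components. If the pairs between some vertex and the rest of $S$ have nonpositive $g$-sum, split off that vertex. If neither step applies, the balls $B(v):=\{w\in S\mid x_{vw}<r\}$ satisfy
\begin{equation}\label{eq:ball}
 \textstyle\sum_{w\in S}(1-x_{vw})<3|B(v)|\qquad\text{for all }v\in S.
\end{equation}

We claim that then all distances in $S$ are at most $1/4$. Suppose $x_{uw}>1/4$, and take a path of short pairs from $u$ to $w$. For $i=0,1,2,3$ let $v_i$ be its first vertex with $x_{uv_i}\ge3ir$. Then $x_{uv_i}<(3i+1)r$. Thus the four balls $B(v_i)$ are disjoint, and all their vertices are within distance $21r<1/4$ of every $v_i$. For the $v_i$ with the smallest ball, the left side of~\eqref{eq:ball} is at least $\frac34\cdot4|B(v_i)|$, a contradiction.

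Now apply Lemma~\ref{lem:sweep} to $G[S]$. If it reports cohesiveness, $S$ is final. Otherwise split $S$ into the sets $A,B$ it returns. By the claim, this cut has $g$-sum at most $3e(A,B)-\frac34|A||B|\le0$.
\end{proof}

From now on, $\R$ is obtained by applying Lemma~\ref{lem:ref} to each component of $G$. We call its clusters \emph{parts} and the edges between parts \emph{cross edges}. For a clustering $\C$, a pair is \emph{broken} if only $\R$ joins it, and \emph{new} if only $\C$ joins it. Put
\[
 \varphi(\C):=\cost(\C)-\cost(\R)+K\del(\C),\qquad D:=K\ell+\max\{0,\,k-\cost(\R)\}.
\]
We can compute $D$ in polynomial time. We have $K\ell\le D\le K\ell+\delta$, and every solution has $\varphi(\C)\le D$.

\begin{lemma}\label{lem:close}
For every connected clustering $\C$ there are at most $\varphi(\C)$ cross edges, at most $K\del(\C)$ broken pairs, and at most $3\varphi(\C)$ new pairs. The same holds within each component.
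\end{lemma}
\begin{proof}
All quantities are additive over components. By~\eqref{eq:cost}, inequality~\eqref{eq:ref} says $\del(\R)\le\varphi(\C)-2\del(\C)$. The bound on broken pairs follows from cohesiveness. By~\eqref{eq:cost} again, the number of new pairs is at most
\[
 \pairs(\C)-\pairs(\R)+K\del(\C)=\varphi(\C)+2\del(\R)-2\del(\C)\le3\varphi(\C).\qedhere
\]
\end{proof}

Call a connected clustering of a component \emph{relevant} if it has at most $\ell$ deletions and $\varphi\le D$. Since $\varphi$ is additive and nonnegative on each component, a connected solution is relevant on every component. In particular, we answer no if there are more than $D$ cross edges. Otherwise it suffices to solve the following task for each component and to combine the results.
\begin{itemize}
\item[$(\ast)$] The graph is connected and has at most $D$ cross edges, hence $p\le D+1$ parts. For each $j\le\ell$, find a clustering with at most $j$ deletions that costs no more than any relevant clustering with at most $j$ deletions.
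\end{itemize}

\subsection{Dispensing with the Lower Bound}

\begin{theorem}\label{thm:main}
\FD{} can be solved in $2^{O(\ell)}(1+\delta/\ell)^{\ell/2}\,n^{O(1)}$ time. In particular, it is fixed-parameter tractable for $\ell+\delta$.
\end{theorem}

We will guess how a solution splits the parts, using the following count.

\begin{observation}\label{obs:count}
A set of size $s$ has at most $s^{4q/s}$ partitions that have at least two classes and separate at most $q$ pairs. They can be listed in $s^{4q/s}s^{O(1)}$ time.
\end{observation}
\begin{proof}
If $t$ elements lie outside a largest class, then every element is separated from at least $t$ others. So $1\le t\le2q/s$. List each of these $t$ elements together with a fixed representative of its class, repeating entries to reach length $\lfloor2q/s\rfloor$. This list determines the partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
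We solve $(\ast)$. Let $\C$ be relevant, and pick one vertex from each part. These $p$ vertices lie in at most $\ell+1$ clusters, so they form at least $p^2/(2\ell+2)-p/2$ new pairs. Lemma~\ref{lem:close} now gives $p\le\ell+1+\sqrt{6(\ell+1)D}=O(\sqrt{\ell D})$. If $p$ is larger, no clustering is relevant and we return the single cluster.

Choose $p-1$ cross edges that connect the parts. Let $G'$ be the connected spanning subgraph formed by these edges and all edges inside parts. Guess the number of deletions of $\C$ in each part and on each chosen edge. There are at most
\[
 \binom{2p-1+\ell}{\ell}\le\Bigl(\frac{3(2p+\ell)}{\ell}\Bigr)^{\ell}=2^{O(\ell)}(D/\ell)^{\ell/2}
\]
possibilities. A part without deletions is not split. A part with $i\ge1$ deletions has at most $Ki$ broken pairs, so Observation~\ref{obs:count} leaves at most $2^{4Ki}$ ways to split it. Hence a further factor of $2^{4K\ell}$ determines the set $F$ of edges of $G'$ that $\C$ deletes. Discard guesses with $|F|>\ell$.

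The graph $G'-F$ has at most $\ell+1$ components, and each cluster of $\C$ is a union of them. Both $\pairs(\C)$ and $2\del(\C)=\sum_Cd(C)$ are sums over clusters. Dynamic programming over subsets of these components therefore finds, for each $j$, a cheapest clustering of this form with at most $j$ deletions in $3^\ell n^{O(1)}$ time. Finally, $D/\ell\le K(1+\delta/\ell)$.
\end{proof}

\begin{corollary}\label{cor:threshold}
For every computable, nondecreasing, unbounded function $\omega\ge1$, \FD{} is fixed-parameter tractable for $\ell$ on instances with $\delta\le n^{1/\omega(n)}$. For every constant $\omega\ge1$ it is $\mathrm W[1]$-hard on these instances.
\end{corollary}
\begin{proof}
If $\omega(n)\ge\ell$, then $(1+\delta)^\ell\le2^\ell n$ and we apply Theorem~\ref{thm:main}. Otherwise $n$ is bounded by a computable function of $\ell$. The second statement is Observation~\ref{obs:pad}.
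\end{proof}

\subsection{Subexponential Time}

\begin{theorem}\label{thm:sat}
Suppose that 3-SAT with $M$ clauses can be decided in time $T(M)$, where $T$ is nondecreasing. Then, given an integer $\tau\ge3$, \FD{} can be solved in time
\[
 2^{O(D\log\tau/\tau)}\cdot T\bigl(O(D\tau^3\log\tau)\bigr)\cdot(\tau n)^{O(1)}.
\]
\end{theorem}

Like Firbas and Sorge~\cite{FS}, we guess the large clusters and encode a bounded-degree remainder by a circuit. Their branching and their size bounds use $k$; we use the reference clustering instead. We also encode clusters by spanning trees, which makes the formula size polynomial in the threshold $\tau$ rather than exponential.

\begin{proof}
We solve $(\ast)$. Fix a relevant clustering $\C$. It has at most $D$ broken pairs and at most $3D$ new pairs. Any guess below that violates a bound proved for $\C$ is discarded. We use that a set of size $O(\tau^2D)$ has $2^{O(D\log\tau/\tau)}$ subsets of size $O(D/\tau)$.

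\step{Splitting the large parts}
Call a part \emph{large} if it has more than $\tau$ vertices, and \emph{small} otherwise. If a large part $P$ has $q_P>0$ broken pairs, then $q_P\ge\tau$. Hence the numbers $b_P:=\lceil q_P/\tau\rceil$ sum to at most $2D/\tau$. Guess them, and then guess the partition that $\C$ induces on each large part. Since $s^{1/s}$ decreases for $s\ge3$, Observation~\ref{obs:count} leaves at most $\tau^{4b_P}$ choices for $P$. There are $2^{O(D\log\tau/\tau)}$ guesses in total.

The \emph{atoms} are the classes of these partitions and the single vertices of the small parts. The \emph{links} are the cross edges and the edges inside small parts. There are at most $\tau p+\ell=O(\tau D)$ atoms and $O(\tau^2D)$ links. Every edge between distinct atoms that is not a link is deleted by $\C$. So each cluster is a union of atoms connected by links.

\step{Removing exceptional clusters}
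Call a vertex set \emph{exceptional} if it has more than $2\tau$ vertices or contains a vertex with more than $\tau^2$ cross edges. Consider a cluster with $w>2\tau$ vertices and $a\ge2$ atoms. Every vertex outside a largest atom shares its part with at most $w/2$ vertices of the cluster, counting itself. So the cluster contains at least $(a-1)w/4\ge a\tau/4$ new pairs. Such clusters therefore have at most $12D/\tau$ atoms in total. The exceptional clusters with at most $2\tau$ vertices number at most $2D/\tau^2$, and have at most $4D/\tau$ atoms in total.

Guess at most $16D/\tau$ links that form spanning trees on the atoms of the exceptional clusters with at least two atoms. The other exceptional clusters are exactly the remaining exceptional atoms. Set all these clusters aside.

\step{Encoding the rest}
Let $H$ be the multigraph formed by the remaining atoms and the links between them. Its maximum degree is $O(\tau^3)$. Color it greedily so that distinct atoms at distance at most $4\tau$ get different colors. A color takes $O(\tau\log\tau)$ bits.

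We build a Boolean circuit. Its input gives each atom a \emph{label}, which is a color, a \emph{depth} less than $2\tau$, and a \emph{weight} of at most $2\tau$. It also has two bits per link, which say whether the link is a \emph{pointer} in either direction. The circuit checks the following.
\begin{enumerate}
\item Each atom has at most one outgoing pointer. An atom without one is a \emph{root}; it has depth zero and its own color as its label.
\item If $u$ points to $v$, then their labels agree and the depth of $u$ is that of $v$ plus one.
\item The weight of an atom is its number of vertices plus the weights of the atoms pointing to it.
\end{enumerate}
An input that passes describes a spanning forest of $H$ in which each root's weight is the number of vertices of $G$ in its tree. The trees and the clusters set aside form a clustering. For the correct guesses, $\C$ arises in this way.

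The roots belonging to the two ends of a link are at distance less than $4\tau$. So the ends are in the same tree if and only if their labels agree. The circuit counts the links with different labels at their ends, and sums $\binom w2$ over the weights $w$ of the roots. The contribution of the clusters set aside is known. We count all non-link edges between distinct atoms of $H$ as deleted. This gives the exact number of joined pairs and an upper bound on the number of deletions, which is exact for $\C$. For given $j$ and $k'$, the circuit accepts if these values certify at most $j$ deletions and, by~\eqref{eq:cost}, cost at most $k'$. The known contributions are subtracted from the thresholds in advance.

The checks need $O(\tau\log\tau)$ gates per atom and per link. Balanced trees of adders need $O(\log\tau)$ gates per summand. So the circuit has $O(D\tau^3\log\tau)$ gates, and it translates into a 3-CNF formula with a constant number of clauses per gate. We solve these formulas for all guesses, all $j\le\ell$, and all $k'\le n^2$, and recover the clusterings by self-reduction.
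\end{proof}

The hypothesis of the next corollary is Theorem~1 of the preprint~\cite{Claude}, in the form quoted in~\cite{FS}.

\begin{corollary}\label{cor:subexp}
Suppose that 3-SAT with $M$ clauses can be decided in $2^{O(M/\sqrt{\log M})}$ time. Then \FD{} can be solved in $2^{O(\kappa\log\log\kappa/(\log\kappa)^{1/8})}n^{O(1)}$ time, where $\kappa=\ell+\delta$. The same bound holds for \CE{} with $\kappa=k$, and for the task of Corollary~\ref{cor:opt} with $\kappa=\ell$.
\end{corollary}
\begin{proof}
Take $\tau:=\max\{3,\lfloor(\log D)^{1/8}\rfloor\}$ and use $D\le K(\ell+\delta)$. For \CE, set $\ell:=k$ and note that $\delta\le k$. For Corollary~\ref{cor:opt}, try $k=0,1,\dots$ until a solution is found; all these instances have $\delta=0$.
\end{proof}

Some hypothesis on 3-SAT is necessary, since a subexponential algorithm for \CE{} implies one for 3-SAT~\cite{KU}.

\section{Approximation wrt.\ Deletions $\ell$ Alone}\label{sec:approx}

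\begin{theorem}\label{thm:approx}
Given $G$, $\ell$, and $\eps\in(0,1]$, one can compute in $f(\ell,\eps)n^{O(1)}$ time, for a computable $f$, a clustering with at most $\ell$ deletions and cost at most $\opt_\ell(G)+\eps\,(\opt_\ell(G)-\opt(G))$.
\end{theorem}

In particular, this is a $(1+\eps)$-approximation. The core is a weighted cut problem. For vertex weights $w$, put $\wpr(C):=\sum_{\{u,v\}\subseteq C}w(u)w(v)$ and $\wpr(\C):=\sum_{C\in\C}\wpr(C)$. For the unweighted vertex-deletion variant, an approximation scheme with parameter treewidth is known~\cite{KMV}. Controlling the sizes of the sides of small cuts through few terminals goes back to Feige and Mahdian~\cite{FM}; see~\cite{ALLS} for its relation to important cuts.

\begin{lemma}\label{lem:wp}
Let $H$ be a connected multigraph with positive integer vertex weights given in unary, let $j\ge1$, and let $\eta\in(0,1]$. In FPT time for $j$ and $\eta$, one can find a clustering with at most $j$ deletions whose value $\wpr$ is at most $1+\eta$ times the minimum over all such clusterings.
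\end{lemma}
\begin{proof}
Let $\C$ be a connected optimal clustering. It has at most $j+1$ clusters. Guess $Z:=\wpr(\C)$ among polynomially many values. If $Z=0$, all clusters are singletons, so assume $Z>0$.

Call a vertex \emph{heavy} if its weight exceeds $\sqrt Z$. A cluster $C$ contains at most one heavy vertex. If it contains a heavy vertex $t$, put $h(C):=w(t)$; then $w(C\setminus\{t\})\le Z/w(t)$. Otherwise put $h(C):=\sqrt Z$; then $w(C)(w(C)-\sqrt Z)\le2Z$. In both cases $w(C)\le2h(C)$. Moreover, there are at most $j+1$ heavy vertices, and the other vertices weigh at most $2(j+1)\sqrt Z$ in total. Discard $Z$ if this fails.

\step{Rounding the clusters}
Order the vertices by a preorder traversal of a spanning tree. The tree paths between consecutive vertices use each edge at most twice. So any set $R$ separates at most $2d(R)$ consecutive pairs. For $\theta>0$, cut the order greedily into intervals, the \emph{$\theta$-blocks}. Each block is a single vertex or has weight at most $\theta$, and any two consecutive blocks together weigh more than $\theta$.

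Put $\gamma:=\eta/(6j(j+1))$. For a cluster $C$ let $\theta:=\gamma Z/h(C)$, and let $\widehat C$ be the union of the $\theta$-blocks meeting $C$. At most $2j$ of them are not contained in $C$, so $w(\widehat C\setminus C)\le2j\theta\le h(C)$. Hence
\begin{equation}\label{eq:hat}
 \wpr(\widehat C)-\wpr(C)\le w(\widehat C\setminus C)\,w(\widehat C)\le2j\theta\cdot3h(C)=\eta Z/(j+1).
\end{equation}

\step{Listing the rounded clusters}
We compute a list of $2^{O(j/\gamma)}$ sets that contains every $\widehat C$. For $\theta=\gamma\sqrt Z$ there are $O(j/\gamma)$ blocks, and we list all their unions. This covers the clusters without a heavy vertex.

Now let $C$ contain the heavy vertex $t$, and let $\theta=\gamma Z/w(t)$. The set $C\setminus\{t\}$ consists of at most $j+2$ intervals of total weight at most $\theta/\gamma$. An interval of weight $y$ meets at most $2y/\theta+3$ blocks. So $C$ meets at most $q:=\lceil2/\gamma\rceil+3j+7$ blocks. Add a new vertex $z$ adjacent to the first vertex of every block. In the resulting graph $d(C)\le j+q$, so $C$ lies in one of the sets $R$ given by (F2) with $c=j+q$. Each block that meets such a set $R$ either has its first vertex in $R$, which contributes an edge to $z$, or contains a consecutive pair separated by $R$. Thus $R$ meets at most $2(j+q)$ blocks. We list all unions of these blocks, for every $t$ and every $R$.

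\step{Finding the clustering}
Try every choice of at most $j+1$ listed sets. Use (F3) to look for at most $j$ edges whose removal disconnects every pair that lies in no chosen set. If they exist, the resulting components form a clustering whose value is at most the sum of $\wpr$ over the chosen sets. For the choice $\{\widehat C\mid C\in\C\}$, the deletions of $\C$ show that such edges exist, and the sum is at most $(1+\eta)Z$ by~\eqref{eq:hat}. Return the best clustering found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
By cohesiveness, no clustering with at most $\ell$ deletions splits a part with more than $K\ell+1$ vertices. Contract each such part to one vertex whose weight is its size, keeping parallel edges. Give all other vertices weight one. By~\eqref{eq:cost}, on each component the cost equals $\wpr+2\del$ plus a constant. Apply Lemma~\ref{lem:wp} to each component and each $j\in\{1,\dots,\ell\}$, use the single cluster for $j=0$, and combine the results.

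For the analysis put $k:=\opt_\ell(G)$, and let $\C$ be a connected solution. On each component, compare $\C$ with our clustering for the same number $j$ of deletions. If $j=0$, they coincide. On each of the at most $\ell$ other components, the value $\wpr$ of $\C$ counts only new pairs and pairs inside uncontracted parts. By Lemma~\ref{lem:close} it is at most $3D+(D+1)(K\ell+1)^2$, and we lose at most $\eta$ times this amount.

Since $D\le K\ell+\delta$, the total loss is at most $c\eta\ell^4(\delta+1)$ for an absolute constant $c\ge1$. With $\eta:=\eps/(2c\ell^4)$ it is at most $\eps(\delta+1)/2$. For $\delta\ge1$ this is at most $\eps\delta$. For $\delta=0$ the loss is an integer less than one, so it is zero.
\end{proof}

\section{Kernelization wrt.\ Deletions $\ell$ Combined with the Excess}\label{sec:kernel}

The proof of Theorem~\ref{thm:nokernel} uses many components for which a single cluster is optimal without an evident reason. This is the only obstacle to a polynomial kernel.

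\begin{theorem}\label{thm:kernel}
\FD{} has a kernel with $O(\kappa^2)$ vertices and $O(\kappa^3)$ edges in each of the following cases.
\begin{itemize}
\item[(i)] The graph is connected, and $\kappa=\ell+\delta$.
\item[(ii)] Each component $G_i$ comes with an integer $b_i\le\opt(G_i)$, and $\kappa=\ell+k-\sum_ib_i$.
\end{itemize}
\end{theorem}

Case (ii) covers packings of $P_3$s or stars, half-integral packings, and the LP relaxation, with fractional values rounded up in each component. The two rules below are the counterparts of the rules for isolated and for large cliques in~\cite{Source}. If a budget becomes negative, we return a fixed no-instance.

\begin{rrule}\label{rr:comp}
If $\non(V(G_i))=b_i$, remove $G_i$ and decrease $k$ by $b_i$.
\end{rrule}

\begin{rrule}\label{rr:large}
Remove all parts with more than $3D$ vertices. Decrease $\ell$ by the number of cross edges incident with them. Decrease $k$ by this number plus the number of nonedges inside these parts.
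\end{rrule}

\begin{lemma}
Reduction Rules~\ref{rr:comp} and~\ref{rr:large} produce equivalent instances.
\end{lemma}
\begin{proof}
In the first rule, the single cluster is optimal for $G_i$ and uses no deletion. For the second, let $P$ be a part with $|P|>3D$ and let $\C$ be a connected solution. Splitting $P$ would break at least $|P|-1>D$ pairs. A cluster properly containing $P$ would have more than $3D$ new pairs. By Lemma~\ref{lem:close}, $P$ is thus a cluster of $\C$. The rule subtracts exactly the edits incident with these clusters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
In case (ii), answer no if $k<\sum_ib_i$. Otherwise apply Reduction Rule~\ref{rr:comp} exhaustively, which leaves $\kappa$ unchanged. On each remaining component, a connected solution makes a deletion or spends at least $b_i+1$ edits. So we answer no if more than $\kappa$ components remain.

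In both cases there are now at most $\kappa$ components, and $D\le K\ell+\delta=O(\kappa)$. Answer no if there are more than $D$ cross edges. Otherwise there are at most $D+\kappa$ parts. After one application of Reduction Rule~\ref{rr:large}, each has at most $3D$ vertices. This leaves $O(\kappa^2)$ vertices and $O(\kappa^3)$ edges. Finally, cap both budgets at the number of vertex pairs.
\end{proof}

\section{Discussion}\label{sec:disc}

The number of deletions is a tractable parameter for \CE{} as long as the edit budget is within $n^{o(1)}$ of the optimum. Beyond that range the problem is W[1]-hard, but it still has an approximation scheme. Packings and other certified lower bounds are not needed for fixed-parameter tractability, although they do matter for polynomial kernels.

We leave the following questions open.
(1)~Is \textsc{$H$-Free Editing with Few Deletions} fixed-parameter tractable for $\ell+\delta$ when $H$ is a clique on at least four vertices minus an edge? Our arguments use the partition into clusters and do not cover this case of~\cite{Source}.
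(2)~Can the exponent $\ell/2$ in Theorem~\ref{thm:main} be replaced by $o(\ell)$?
(3)~Can the saving $(\log\kappa)^{1/8}$ in Corollary~\ref{cor:subexp} be raised to the saving for 3-SAT itself?
(4)~Is there a kernel with $o((\ell+\delta)^2)$ vertices on connected graphs?

\end{document}
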